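\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\bbZ}{{\mathbb{Z}}}
\newcommand{\bbP}{{\mathbb{P}}}
\newcommand{\bbA}{{\mathbb{A}}}
\newcommand{\bbG}{{\mathbb{G}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\frakA}{\mathfrak{A}}

\newcommand{\Cr}{\operatorname{Cr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\rdim}{\operatorname{rdim}}
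\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}

\title[Fixed points in Cremona groups of higher rank]
{Fixed points of a finite subgroup of a Cremona group of higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite subgroup of the Cremona group of rank $n$ with a
faithful representation of dimension less than $n$. We prove that $G$ fixes
a point on some smooth projective model if and only if its action is weakly
versal, and that the tangent representation can be prescribed.
In rank $3$ we obtain a criterion in terms of invariant rational curves for
every group with a reducible faithful representation of dimension $3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a non-trivial finite subgroup of $\Cr(n)$, the group of birational
self-maps of complex projective $n$-space. The group $G$ acts regularly on
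many smooth projective rational varieties, which we call its \emph{models}.
Following Dolgachev and Duncan \cite{DD}, we say that $G$ \emph{has a fixed
point} if at least one model contains a $G$-fixed point. In response to a
question of Popov, they classified such subgroups for $n=2$.
The subject of this paper is the same question for arbitrary $n$.

If $G$ is abelian, then either all models have a fixed point or none does.
This follows from the Going Down theorem of Reichstein--Youssin and
Koll\'ar--Szab\'o (Proposition~A.2 of \cite{RY}), which carries a smooth
fixed point along any equivariant rational map to a proper variety.
The theorem fails for every non-abelian group. In dimension $2$ one can get
around this, since every model maps onto a minimal one and the minimal ones
are described in \cite{DI}. In higher dimensions there is no such
description, and the steps of the minimal model program are not morphisms.
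We therefore look for conditions which can be tested on a single model.

Two such conditions are necessary. First, $G$ acts faithfully on the tangent
space at a fixed point, so $n\ge\rdim(G)$, the least dimension of a faithful
representation of $G$. Second, every model $X$ must be \emph{weakly versal}
in the sense of Duncan and Reichstein \cite{DR}: there must be an
equivariant rational map $V\dashrightarrow X$, not necessarily dominant,
from a linear representation $V$. Equivalently, all twisted forms of $X$
have rational points. Weak versality is a stable birational invariant;
see \cite{KT} for a recent account. A fixed point is a standard way of
verifying it (Proposition~2.2 of \cite{DR}).

We prove the converse as soon as the inequality is strict.
Rationality plays no role, so we allow any smooth projective variety $X$ with
a faithful action of $G$. A model of $X$ is then a smooth projective
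$G$-variety which is equivariantly birational to $X$.

\begin{thm}\label{thm:main}
Let $G$ act faithfully on a smooth projective variety $X$ of dimension $n$.
\begin{enumerate}
\item Suppose $n>\rdim(G)$. Then some model of $X$ has a fixed point if and
only if $X$ is weakly versal.
\item Suppose $X$ is weakly versal. Let $W$ be a faithful representation of
dimension $n$ with $s$ irreducible summands, where $s\ge2$ and $s$ is larger
than the rank of the center of $G$. Then some model of $X$ has a fixed point
with tangent representation $W$.
\end{enumerate}
\end{thm}

For example, let $\frakA_5$ act on $\bbP^4$ through its irreducible
representation of dimension $5$. Neither $\bbP^4$ nor any blow-up of it has a
fixed point. Nevertheless, this subgroup of $\Cr(4)$ has one, since
$\rdim(\frakA_5)=3$. In general, we obtain a Going Down theorem for
arbitrary finite groups.

\begin{cor}\label{cor:down}
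Let $X$ be as above, with $n>\rdim(G)$. If there is an equivariant rational
map to $X$ from a variety with a smooth fixed point, then some model of $X$
has a fixed point. For subgroups $G\subset\Cr(n)$ with $n>\rdim(G)$, having
a fixed point depends only on the stable conjugacy class, and every stably
linearizable subgroup has a fixed point.
\end{cor}

For the groups which occur in \cite{DD}, and some others, the criterion can
be read off from the fixed locus of the center. When $n=3$, the next theorem
covers all groups with a reducible faithful representation of dimension $3$,
including those with $\rdim(G)=3$.

\begin{thm}\label{thm:curves}
Let $G$ act faithfully on a smooth projective variety $X$ of dimension
$n\ge3$, and let $Z$ be the center of $G$. Suppose $G$ is isomorphic to a
subgroup of $\GL(2)\times(\bbC^\times)^{n-2}$. Then some model of $X$ has a
fixed point if and only if $X^Z$ contains a $G$-fixed point or a
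$G$-invariant irreducible rational curve.
\end{thm}

Table~\ref{tab:criteria} collects other classes of varieties for which
Theorem~\ref{thm:main} takes a concrete form. The theorem is proved over
any field of characteristic zero, and in Section~\ref{sec:generic} we use this
to characterize the finite groups which have a generic polynomial.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|l|}
\hline
Variety & Some model has a fixed point \\
\hline
$\bbP^n$ & iff $G$ lifts to $\GL(n+1)$ \\
toric, $G$ preserving the torus & iff $G$ lifts to the universal torsor \\
smooth quadric in $\bbP(V)$ & iff the action is stably linearizable \\
smooth cubic in $\bbP(V)$ & iff the action is $G$-unirational \\
rationally connected, $G$ odd dihedral & always \\
\hline
\end{tabular}
\end{center}
\caption{Fixed points in dimension $n>\rdim(G)$.}
\label{tab:criteria}
\end{table}

The numerical hypotheses of Theorem~\ref{thm:main} cannot be dropped, even
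for rational surfaces (Section~\ref{sec:surfaces}). We do not settle the
case $n=\rdim(G)$ in general. There, Theorem~\ref{thm:contract} gives a
valuative criterion for each reducible tangent representation, but we have
none for the irreducible ones. Nor do we answer the question raised in
\cite{DR} of whether a weakly versal action on a smooth unirational variety
is $G$-unirational.

The proof has two steps. In Section~\ref{sec:valuations} we construct an
invariant valuation of the function field of $X$ which has the same graded
ring as a monomial valuation on $W$. In Section~\ref{sec:contraction} we
contract this valuation to a smooth point by a Cremona transformation of $W$.
Some ingredients are familiar. Without a group action, valuations with
prescribed residue fields are constructed by Kuhlmann \cite{Kuh}. The last
substitution in Section~\ref{sec:contraction} is the usual one from Newton's
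lemma. Lemma~\ref{lem:basis} is the linear algebra behind the determinant
invariant of Reichstein and Youssin \cite{RY2}.

\section{Preliminaries}\label{sec:prelim}

Let $k$ be a field of characteristic zero. Varieties are quasi-projective and
geometrically integral over $k$, and fixed points are $k$-points.
A \emph{$G$-variety} is a variety with a faithful action of the non-trivial
finite group $G$. We say that a $G$-variety \emph{has a fixed point of type
$W$} if one of its models has a fixed point with tangent representation $W$.
By equivariant completion and resolution of singularities, it suffices to
find such a point in the smooth locus of any equivariantly birational
$G$-variety.

We will often use Speiser's lemma: if a finite group acts faithfully on a
field $F$, then every $F$-vector space with a semilinear action of the group
has a basis of invariant vectors.

Let $Y$ be a $G$-variety and let $G$ act on a variety $X$. The \emph{twist}
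${}^YX$ is the generic fiber of $(Y\times X)/G\to Y/G$. It is a form of $X$
over $k(Y)^G$, and its rational points are the equivariant rational maps
$Y\dashrightarrow X$.

\begin{lem}\label{lem:WV}
Let $X$ be a smooth projective $G$-variety.
\begin{enumerate}
\item If $X$ is weakly versal, then every $G$-variety has an equivariant
rational map to $X$.
\item If $X$ receives an equivariant rational map from a smooth projective
weakly versal $G$-variety, or from a variety with a smooth fixed point, then
$X$ is weakly versal.
\end{enumerate}
\end{lem}

\begin{proof}
By the Lang--Nishimura lemma, a proper variety has a rational point if it
receives a rational map from a variety with a smooth rational point. A smooth
fixed point, such as the origin of a representation, gives a smooth rational
point on every twist. Now twist by the given $G$-variety for (1), and by a
faithful representation for (2).
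\end{proof}

Let $Z$ be the group of central elements $z\in G$ such that $k$ contains a
root of unity of the same order as $z$. If $k=\bbC$, this is the center.
Put $\hat Z=\Hom(Z,k^\times)$, and let $r$ be the rank of $Z$, that is, its
least number of generators.

Fix a faithful representation $W=W_1\oplus\cdots\oplus W_s$ with irreducible
summands $W_i$, and put
\[ B=\bbP(W_1)\times\cdots\times\bbP(W_s),\qquad F=k(B),\qquad K=F^G . \]
The elements of $G$ which are scalar on each $W_i$ are exactly those of $Z$.
Thus $G/Z$ acts faithfully on $F$. The ring $k[W]$ is graded by $\bbZ^s$,
with $W_i^*$ in the degree given by the $i$th basis vector $e_i$.
For $a\in\bbZ^s$, let $F_a\subset k(W)$ be the space of homogeneous rational
functions of degree $a$. It is a line over $F$, and $Z$ acts on it by a
character $\alpha(a)$. Since $W$ is faithful, the homomorphism
\[ \alpha:\bbZ^s\to\hat Z \]
is surjective. In particular, $s\ge r$.

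All valuations are trivial on $k$. A valuation $\nu$ of $k(X)$ is
\emph{invariant} if $\nu\circ g=\nu$ for all $g\in G$. It is enough that its
valuation ring be $G$-stable, since an ordered group has no non-trivial
automorphism of finite order. For $\gamma$ in the value group $\Gamma$, put
\[ \gr_\gamma=\{f:\nu(f)\ge\gamma\}/\{f:\nu(f)>\gamma\} . \]

Suppose $\nu$ is invariant, $\Gamma\cong\bbZ^s$ as a group, and the residue
field is equivariantly isomorphic to $F$ over $k$. We then say that $\nu$ is
\emph{of type $B$}. In this case $Z$ acts on the $F$-line $\gr_\gamma$ by a
character $\beta(\gamma)$. The homomorphism $\beta:\Gamma\to\hat Z$ is
surjective. Indeed, each $z\neq1$ in $Z$ has an eigenvector in $k(X)$ with
eigenvalue different from $1$, and so acts non-trivially on some
$\gr_\gamma$. We say that $\nu$ is \emph{of type $W$} if, in addition,
some isomorphism $\Gamma\cong\bbZ^s$ identifies $\beta$ with $\alpha$.
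The next lemma shows that this is automatic when $s>r$.

\begin{lem}\label{lem:basis}
Let $\alpha,\beta:\bbZ^s\to A$ be surjections onto a finite abelian group.
There are $M\in\SL(s,\bbZ)$ and an integer $b$ such that
\[ \beta(Me_i)=\alpha(e_i)\ \text{ for } i<s,\qquad
\beta(Me_s)=b\,\alpha(e_s). \]
If $A$ has rank less than $s$, we may take $b=1$.
\end{lem}

\begin{proof}
Put $m=|A|$, and let $p^j$ be the exact power of a prime $p$ dividing $m$.
Choose a minimal generating set $x_1,\ldots,x_u$ of the $p$-part $A_p$.
Under any surjection $(\bbZ/p^j)^s\to A_p$, lifts of the $x_i$ are
independent modulo $p$. Hence they extend to a basis, and we may arrange
that the other basis vectors lie in the kernel. Comparing such bases for
$\alpha$ and $\beta$ at all $p$, we find $M\in\GL(s,\bbZ/m)$ with
$\beta M=\alpha$. If $A$ has rank less than $s$, we can make $\det M=1$ by
rescaling, for each $p$, a basis vector in the kernel. In general, we
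multiply the last column of $M$ by $b=(\det M)^{-1}$. Finally,
$\SL(s,\bbZ)\to\SL(s,\bbZ/m)$ is surjective.
\end{proof}

The simplest invariant valuations come from weights on a conormal space.

\begin{lem}\label{lem:weights}
Let $Y$ be an invariant proper subvariety of a smooth $G$-variety $X$, and let
$N=\frakm/\frakm^2$, where $\frakm$ is the maximal ideal of $R=\calO_{X,Y}$.
Then $G$ acts faithfully on $S=\Sym_{k(Y)}N$.

Suppose $N=\bigoplus N_i$ with non-zero $G$-stable summands. Grade $S$ by
giving $N_i$ a weight $w_i\in\bbZ^\rho$ with positive first coordinate. Then
$k(X)$ has an invariant valuation, with value group generated by the $w_i$,
for which $\gr_w$ is the space of fractions of homogeneous elements of $S$
having weight $w$.
\end{lem}

\begin{proof}
By averaging, a transcendence basis of $k(Y)^G$ lifts to $R^G$. The lifts
generate a subfield of $R$. By Hensel's lemma, its integral closure in the
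completion $\hat R$ is a coefficient field, and this field is $G$-stable.
Averaging a $k(Y)$-linear section of $\frakm\hat R\to N$, we identify $\hat R$
equivariantly with the completion of $S$. This proves the first claim.

Order $\bbZ^\rho$ lexicographically, and assign to a non-zero element of
$\hat R$ the least weight occurring in it. This weight exists because the
first coordinates of the $w_i$ are positive. We obtain an invariant valuation.
Since $R$ is dense in $\hat R$, every homogeneous element of $S$ is the
initial form of an element of $R$.
\end{proof}

In particular, take for $Y$ a smooth fixed point with tangent representation
$W$, and give $W_i^*$ the weight $(1,e_i)\in\bbZ^{1+s}$. We see that a
$G$-variety with a fixed point of type $W$ has a valuation of type $W$.
This applies to $W$ itself. Using Lemma~\ref{lem:WV} and the valuative
criterion of properness, we conclude:

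\begin{lem}\label{lem:B}
A smooth projective $G$-variety $X$ is weakly versal if and only if there is
an equivariant rational map $B\dashrightarrow X$.
\end{lem}

\section{Invariant valuations}\label{sec:valuations}

The image of the map in Lemma~\ref{lem:B} may be much smaller than $B$, and
its function field need not be rational. We will recover all of $k(B)$ as the
residue field of a valuation centered on this image. For this we need a form
of the primitive element theorem.

\begin{lem}\label{lem:primitive}
Let $K/K'$ be a finitely generated extension of fields of characteristic
zero, of transcendence degree $e$. Let $y_1,\ldots,y_l\in K(t_1,\ldots,t_c)$
be algebraically independent over $K$, with $l>e$. Let $U\subset\bbA^c_K$ be
a dense open set on which they are regular. Then there is a point $u\in U(K)$
with $K=K'(y_1(u),\ldots,y_l(u))$.
\end{lem}

\begin{proof}
Choose an integral affine $K'$-scheme $C\subset\bbA^N_{K'}$ with function
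field $K$. By generic smoothness there is a dense open set
$\calU\subset C\times\bbA^c$, with generic fiber contained in $U$, on which
$y=(y_1,\ldots,y_l)$ is regular and defines a smooth morphism
$\calU\to C\times\bbA^l$.

Let $Q$ be the $K'$-space of affine-linear maps $u:\bbA^N\to\bbA^c$. Let
$\Sigma\subset Q\times C\times C$ consist of the triples $(u,x,x')$ such that
$x\ne x'$, the points $(x,u(x))$ and $(x',u(x'))$ lie in $\calU$, and $y$
takes the same value at them. For geometric points $x\ne x'$, evaluation is a
linear surjection $Q\to\bbA^c\times\bbA^c$. Hence each fiber of $\Sigma$ over
$C\times C$ has codimension at least $l$ in $Q$, and
\[ \dim\Sigma\le\dim Q+2e-l<\dim Q+e . \]
Thus, for a general $u\in Q(K')$, the fiber $\Sigma_u$ has dimension less than
$e$ (it is empty if $e=0$), and the graph of $u$ meets $\calU$. The rational
map $x\mapsto y(x,u(x))$ is then injective on the geometric points of a dense
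open subset of $C$. In characteristic zero, such a map is birational onto its
image.
\end{proof}

\begin{thm}\label{thm:valuation}
Let $X$ be a smooth projective weakly versal $G$-variety of dimension
$n=\dim W$. If $s>\max(1,r)$, then $k(X)$ has a valuation of type $W$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:basis}, it suffices to find a valuation of type $B$.
It will be the composite of two valuations $\nu_1$ and $\nu_2$.

Let $Y$ be the closure of the image of an equivariant map
$B\dashrightarrow X$. Put $F'=k(Y)\subset F$ and $K'=(F')^G\subset K$.
Let $N$ and $S$ be as in Lemma~\ref{lem:weights}, and let
$c=\dim_{F'}N=n-\dim Y$. Since $\dim B=n-s$, we have
\[ \trdeg(K/K')=c-s\ge0 . \]
The group $Z$ acts trivially on $F'$. Hence $N$ is the direct sum of its
non-zero eigenspaces $N_\chi$, with $\chi\in\hat Z$, and these are
$G$-stable.

We begin with $\nu_1$. Put $\rho=\max(1,r)$ and choose generators
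$z_1,\ldots,z_\rho$ of $Z$. Let $\zeta_j\in k$ be a root of unity of the same
order as $z_j$. Choose positive integers $w_j(\chi)$ with
$\chi(z_j)=\zeta_j^{w_j(\chi)}$, and give $N_\chi$ the weight
$w(\chi)=(w_1(\chi),\ldots,w_\rho(\chi))$. These weights generate a lattice
$\Lambda$ of some rank $\ell\le\rho<s$. Let $\nu_1$ be the valuation given by
Lemma~\ref{lem:weights}. Its value group is $\Lambda$. Its residue field $E$
consists of the fractions of weight $0$, so that
\[ \trdeg(E/F')=c-\ell>c-s . \]

We claim that the kernel of the action of $G$ on $E$ is $Z$. The element
$z_j$ multiplies elements of weight $w$ by $\zeta_j^{w_j}$, so it acts
trivially on $E$. Conversely, suppose $g$ acts trivially on $E$. Then it fixes
$F'$ and all ratios of elements of $N_\chi$. Thus $g$ acts on each $N_\chi$ by
a root of unity in $F'\subset k(B)$, which must lie in $k$. It follows that
$g$ commutes with the action of $G$ on $S$. This action is faithful, so
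$g\in Z$.

Next we embed $E$ in a field of rational functions over $F$. The action of
$Z$ on homogeneous fractions defines a homomorphism $\Lambda\to\hat Z$ sending
$w(\chi)$ to $\chi$. Lift it through the surjection $\alpha$ to a homomorphism
$\tau:\Lambda\to\bbZ^s$. The $F$-vector space
\[ \bigoplus_\chi\Hom_{F'}\bigl(N_\chi,F_{\tau(w(\chi))}\bigr) \]
has dimension $c$ and carries a semilinear action of $G$ which is trivial on
$Z$. By Speiser's lemma it has an invariant basis $\mu_1,\ldots,\mu_c$.
This is also a basis of $\Hom_{F'}(N,k(W))$ over $k(W)$. Let
$t=(t_1,\ldots,t_c)$ be variables fixed by $G$. Then $\sum t_i\mu_i$ induces
an equivariant isomorphism
\[ S\otimes_{F'}k(W)\cong k(W)[t] . \]
It sends elements of $S$ of weight $w$ to polynomials with coefficients in
$F_{\tau(w)}$. We obtain an equivariant embedding $E\subset F(t)$ over $F'$.
Elements of $E$ which are algebraically independent over $F'$ remain so over
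$F$. In particular, a transcendence basis $y_1,\ldots,y_{c-\ell}$ of $E^G$
over $K'$ lies in $K(t)$ and is algebraically independent over $K$.

We now construct $\nu_2$. Choose a smooth finitely generated $G$-stable
$k$-algebra $A$ with fraction field $E$, such that $G/Z$ acts freely on
$\Spec A$ and such that $A$ contains the $y_i$ and a set of generators of the
field $K'$. There is a non-zero $D\in K[t]$ with $A\subset F[t][1/D]$.
By Lemma~\ref{lem:primitive}, there is a point $u\in K^c$ with $D(u)\ne0$ such
that the $y_i(u)$ generate $K$ over $K'$.

Evaluation at $u$ is an equivariant homomorphism $A\to F$. Let $\frakp$ be its
kernel. The residue field of $\frakp$ is a $G$-stable subfield of $F$
containing $K$. The group $G/Z$ acts faithfully on this subfield, because it
acts freely on $\Spec A$. By Galois theory, the subfield is $F$.

Thus $A_\frakp$ is a regular local ring with residue field $F$, of dimension
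$(n-\ell)-(n-s)=s-\ell$. By Speiser's lemma and averaging, it has a regular
system of parameters consisting of invariants. Taking successive orders of
vanishing along these parameters gives an invariant valuation $\nu_2$ of $E$
with value group $\bbZ^{s-\ell}$ and residue field $F$.

The composite of $\nu_1$ and $\nu_2$ is invariant and has residue field $F$.
Its value group is an extension of $\Lambda$ by $\bbZ^{s-\ell}$, and is
therefore isomorphic to $\bbZ^s$.
\end{proof}

\section{Contraction to a fixed point}\label{sec:contraction}

A valuation of type $W$ will allow us to present $X$ as a generically finite
cover of $W$ with one distinguished sheet. We then change the birational
coordinates on $W$ so that this sheet becomes \'etale over the origin.
The change of coordinates is monomial along the fibers of
$W\dashrightarrow B$. Its matrix is supplied by the following lemma, which
is false for $s=1$.

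\begin{lem}\label{lem:matrix}
Let $s\ge2$ and $m\ge1$, and let $c\in\bbZ^s$ be a column vector. There are a
matrix $M_0$ and a row vector $d$ with positive integer entries such that,
for every integer $N$, the matrix $M_0+Nm\,c\,d$ lies in $\SL(s,\bbZ)$ and is
congruent to the identity modulo $m$.
\end{lem}

\begin{proof}
Choose a non-zero integral row vector $\lambda$ with $\lambda c=0$, and a
non-zero entry $\lambda_i$. Adding multiples of $m\lambda_i$ to the other
entries, we make them positive. Adding a large multiple of $m$ times one of
these to the $i$th entry, we make it positive too. Thus $d=\lambda M_0$ has
positive entries for some $M_0\in\SL(s,\bbZ)$ congruent to the identity
modulo $m$. Now $M_0+Nm\,c\,d=(I+Nm\,c\lambda)M_0$, and the first factor has
determinant $1$.
\end{proof}

\begin{thm}\label{thm:contract}
Let $X$ be a $G$-variety with $\dim X=\dim W$, and suppose $W$ is reducible.
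Then $X$ has a fixed point of type $W$ if and only if $k(X)$ has a valuation
of type $W$.
\end{thm}

\begin{proof}
One direction was noted after Lemma~\ref{lem:weights}. For the other, let
$\nu$ be a valuation of type $W$ on $L=k(X)$. Identify its value group with
$\bbZ^s$, suitably ordered, in such a way that $\beta=\alpha$.

We first embed $k(W)$ in $L$. The group $Z$ acts trivially on the line
$\Hom_F(F_{e_i},\gr_{e_i})$. By Speiser's lemma there are equivariant
isomorphisms $F_{e_i}\cong\gr_{e_i}$. They extend to an equivariant
isomorphism
\[ \bigoplus_aF_a\cong\bigoplus_a\gr_a \]
of Laurent polynomial rings over $F$. By complete reducibility, each inclusion
$W_i^*\subset\gr_{e_i}$ lifts to an equivariant $k$-linear map
$W_i^*\to\{f\in L:\nu(f)\ge e_i\}$. We get an equivariant homomorphism
$k[W]\to L$. The image of a non-zero homogeneous polynomial of degree $a$ has
value $a$, and its initial form is that polynomial. Hence the homomorphism is
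injective, and the value of a polynomial is the least degree occurring in it.

Thus $k(W)\subset L$ is a finite extension of valued fields with the same
graded ring. Let $\Delta$ be its degree. If $\Delta=1$ we are done, so assume
$\Delta\ge2$. Since $G$ acts faithfully on $k(W)$, the extension
$k(W)^G\subset L^G$ also has degree $\Delta$, and $L$ is the compositum of
$k(W)$ and $L^G$.

Next we find a convenient equation for $L$. We use standard facts on valued
fields from Chapters~3 and~5 of \cite{EP}. By averaging, taking invariants
commutes with taking graded rings. Hence $k(W)^G$ and $L^G$ have the same value
group and residue field. In residue characteristic zero there is no defect, so
they have the same henselization. The valuation on $k(W)^G$ has finitely many
extensions to $L^G$, and their rings are pairwise incomparable. By weak
approximation, there is an element $\theta\in L^G$, lying in all these rings,
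with residue $0$ at $\nu$ and residue $1$ at the other extensions.

Factoring the characteristic polynomial of $\theta$ over the henselization, we
see that its coefficients lie in the valuation ring and that its reduction is
$x(x-1)^{\Delta-1}$. This has a simple root, so the characteristic polynomial
is not a proper power. Therefore $L=k(W)(\theta)$. After clearing
denominators, the minimal equation of $\theta$ over $k(W)$ is
\begin{equation}\label{eq:theta}
A_0+A_1\theta+\cdots+A_\Delta\theta^\Delta=0,\qquad A_i\in k[W]^G ,
\end{equation}
where, with $\delta=\nu(A_1)$, we have $\nu(A_0)>\delta$ and
$\nu(A_i)\ge\delta$ for all $i$.

Let $A_{i,a}$ denote the homogeneous component of $A_i$ of degree $a$. It is
invariant. Put $P=A_{1,\delta}$, so that $P\ne0$, while $A_{0,\delta}=0$. Let
\[ \Pi=\{a\in\bbZ^s: a\ne0 \text{ and } A_{i,\delta+a}\ne0
\text{ for some } i\} . \]
This is a finite set of positive elements of the value group, so its convex
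hull does not contain $0$. Choose $c\in\bbZ^s$ with $c\cdot a>0$ for all
$a\in\Pi$.

We now define the change of coordinates. Put $m=|G|$, and let
$q_j\in k[W_j]$ be the product of the $G$-translates of a non-zero linear form.
Let $M=M_0+Nm\,c\,d$ be as in Lemma~\ref{lem:matrix}. Define integers $b_{ij}$
and invariant rational functions $h_i$ by
\[ (M-I)_{ij}=2m\,c_i\delta_j+m\,b_{ij},\qquad
h_i=P^{2mc_i}\prod_{j=1}^sq_j^{\,b_{ij}} . \]
The degree of $h_i$ is the $i$th row of $M-I$. Consider the equivariant map
\[ \phi:W\dashrightarrow W,\qquad
\phi(v_1,\ldots,v_s)=\bigl(h_1(v)v_1,\ldots,h_s(v)v_s\bigr) . \]
It commutes with the projection to $B$, whose generic fiber is birationally
the torus $\bbG_m^s$ over $F$. On this torus, $\phi$ is the monomial map with
matrix $M$ followed by a translation. Since $\det M=1$, the map $\phi$ is
birational.

For $a\in\Pi$ we have
\[ h^a:=\prod_ih_i^{a_i}=P^{2m(c\cdot a)}\prod_jq_j^{\,\sum_ia_ib_{ij}} . \]
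The exponent of $q_j$ is $N(c\cdot a)d_j$ plus a constant independent of $N$.
Take $N$ so large that all these exponents are positive. Then
$h^a\in P^2\frakm$ for all $a\in\Pi$, where $\frakm\subset k[W]^G$ is the
ideal of invariants vanishing at the origin.

Replacing the coefficients of \eqref{eq:theta} by
\[ A_i'=h^{-\delta}\,(A_i\circ\phi)
=A_{i,\delta}+\sum_{a\in\Pi}h^aA_{i,\delta+a}\in k[W]^G \]
gives a field which is equivariantly isomorphic to $L$. We have $A_0'=P^2u_0$
and $A_1'=P(1+u_1)$ with $u_0,u_1\in\frakm$. Substituting $\theta=P\eta$ and
dividing by $P^2$, we arrive at the equation
\begin{equation}\label{eq:eta}
u_0+(1+u_1)\eta+\sum_{i\ge2}A_i'P^{i-2}\eta^i=0 .
\end{equation}
It defines an invariant hypersurface in $W\times\bbA^1$, where $G$ acts
trivially on $\bbA^1$. This hypersurface contains the origin and is \'etale
over $W$ there. Its unique component through the origin is invariant and
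dominates $W$. Since \eqref{eq:eta} is irreducible over $k(W)$, this component
is equivariantly birational to $X$. The origin is a smooth fixed point on it,
with tangent representation $W$.
\end{proof}

We can now prove the main theorem, over any field of characteristic zero and
with $Z$ in place of the center.

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:down}]
Part (2) follows from Theorems~\ref{thm:valuation} and~\ref{thm:contract}.
In part (1), weak versality is necessary by Lemma~\ref{lem:WV}. For the
converse, let $V$ be a faithful representation of dimension less than $n$.
It has at least $\max(1,r)$ irreducible summands. Adding trivial summands, we
obtain a representation $W$ of dimension $n$ to which part (2) applies.

The corollary follows from part (1) and Lemma~\ref{lem:WV}, since
$X\times\bbP^j$, with the trivial action on $\bbP^j$, is weakly versal if and
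only if $X$ is.
\end{proof}

\section{Invariant rational curves}\label{sec:curves}

In this section and the next two, $k=\bbC$. Suppose $W_1$ has dimension $2$
and the other summands of $W$, if any, have dimension $1$. Then
$B\cong\bbP^1$, and $K$ is the function field of a curve.

Let $X$ be a smooth projective $G$-variety. The image of an equivariant map
$B\to X$ is a fixed point or an invariant rational curve, and it lies in
$X^Z$. Conversely, let $C\subset X^Z$ be an invariant irreducible rational
curve. Twisting its normalization by the $G/Z$-variety $B$ gives a conic over
$K$. By Tsen's theorem this conic has a rational point, which gives an
equivariant map $B\to C$. By Lemma~\ref{lem:B}, we have proved the following.

\begin{lem}\label{lem:tsen}
For such a group $G$, the variety $X$ is weakly versal if and only if $X^Z$
contains a $G$-fixed point or a $G$-invariant irreducible rational curve.
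\end{lem}

We also need the fact that two faithful actions of a finite group on $\bbP^1$
become isomorphic after a field automorphism of $\bbC$ is applied to one of
them. Indeed, isomorphic finite subgroups of $\PGL(2)$ are conjugate. For the
Klein four-group and the tetrahedral and octahedral groups, all automorphisms
come from the normalizer. For the cyclic, icosahedral and remaining dihedral
groups, they come from the normalizer together with Galois conjugation.

\begin{proof}[Proof of Theorem~\ref{thm:curves}]
If $G$ is abelian, then $Z=G$ and the assertion is the Going Down theorem.
Otherwise, $G$ has a faithful representation $W$ as above, with $s=n-1\ge2$.
The condition is necessary by Lemmas~\ref{lem:WV} and~\ref{lem:tsen}.
If $r<s$, it is sufficient by Lemma~\ref{lem:tsen} and
Theorem~\ref{thm:main}(2).

It remains to consider the case where $r=n-1$ and $X^Z$ contains an invariant
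irreducible rational curve $C$. The group $Z$ acts faithfully on the conormal
space $N$ at the generic point of $C$, which has dimension $n-1$. The
characters occurring in $N$ generate $\hat Z$, so there are $n-1$ distinct
ones. Thus $N=N_1\oplus\cdots\oplus N_s$ is a sum of $G$-stable lines.

An element of $G$ which acts trivially on $C$ multiplies each $N_i$ by a root
of unity. By the first part of Lemma~\ref{lem:weights}, it is central. Hence
$G/Z$ acts faithfully on $C$. After replacing $W$ by a Galois conjugate, we
may assume that $\bbC(C)$ is equivariantly isomorphic to $F$. Giving $N_i$ the
weight $(1,e_i)$ in Lemma~\ref{lem:weights}, we obtain a valuation of type $B$.

Let $b$ be the integer supplied by Lemma~\ref{lem:basis}, and put
\[ W'=W_1\oplus\cdots\oplus W_{s-1}\oplus W_s^{\otimes b} . \]
Since $W_s$ has dimension $1$, this does not change $B$. The kernel of $W'$
lies in $Z$, and the characters of $Z$ on $W'$ generate $\hat Z$ because
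$\beta$ is surjective. Thus $W'$ is faithful, and our valuation is of type
$W'$. Theorem~\ref{thm:contract} finishes the proof.
\end{proof}

By the holomorphic Lefschetz formula, a cyclic group has a fixed point on any
smooth projective rationally connected variety. After a change of model, the
same holds for a family of non-abelian groups.

\begin{cor}\label{cor:dihedral}
Let $G$ be dihedral of order $2m$, with $m$ odd. Every rationally connected
$G$-variety of dimension at least $3$ has a model with a fixed point.
In particular, every subgroup of $\Cr(n)$ isomorphic to $G$ has a fixed point
when $n\ge3$.
\end{cor}

\begin{proof}
There is a representation $V$ of dimension $2$ such that $G$ acts faithfully on
$\bbP(V)$. The twist of a smooth projective model $X$ by $\bbP(V)$ is a
rationally connected variety over the function field of a curve. It has a
rational point by \cite{GHS}. Hence $X$ is weakly versal, and
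Theorem~\ref{thm:main} applies.
\end{proof}

\section{Surfaces}\label{sec:surfaces}

We give two examples which show that the numerical hypotheses of
Theorem~\ref{thm:main} are needed. The first has $n=\rdim(G)$ and $s=1$.
Conic bundles of this kind were found by Prokhorov \cite{Prok} in his work on
stable conjugacy.

\begin{example}
Let $m\ge7$ be odd, and let $\epsilon$ be a primitive $m$th root of unity.
On the smooth surface
\[ x^2-ty^2=(t^m-1)w^2 \]
in $\bbA^1\times\bbP^2$, consider the transformations
\begin{align*}
g_1:(t;\,x:y:w)&\mapsto(\epsilon^2t;\,x:\epsilon^{-1}y:w),\\
g_2:(t;\,x:y:w)&\mapsto(t^{-1};\,-y:x:t^{(m-1)/2}w).
\end{align*}
They satisfy $g_1^m=g_2^4=1$ and $g_2g_1g_2^{-1}=g_1^{-1}$, and generate a
binary dihedral group $G$ of order $4m$. Thus $\rdim(G)=2$. Gluing two copies
of the surface by $g_2$, we obtain a smooth conic bundle $X\to\bbP^1$ with a
regular action of $G$.

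The center of $G$ is generated by $g_2^2$, which changes the sign of $w$. It
fixes pointwise the $G$-invariant rational curve $w=0$. By
Lemma~\ref{lem:tsen}, the surface $X$ is weakly versal.

The singular fibers lie over $0$, $\infty$ and the $m$th roots of unity, so
$K_X^2=6-m<0$. The components of the fibers over $0$ and $\infty$ are
interchanged by $g_2^2$, and those of the fiber over $1$ by $g_2$. Hence $X$ is
a minimal conic bundle. By the classification of links in Section~7.4 of
\cite{DI}, every link starting from a minimal conic bundle with $K_X^2<0$ is an
elementary transformation. These preserve $K_X^2$ and the fibration.
Therefore every model of $X$ has an equivariant morphism to the same base
$\bbP^1$. Since $G$ has no fixed point on the base, no model of $X$ has a
fixed point.
\end{example}

\begin{example}
Let $G=(\bbZ/5)^2$, so that $s=r=2$ for every faithful representation of
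dimension $2$. By \cite{RY2}, if $X$ is birational to the representation with
characters $\chi_1,\chi_2$, then the two tangent characters at any fixed point
of any model have exterior product $\pm\chi_1\wedge\chi_2$. Thus $X$ is weakly
versal, but has no fixed point with characters $\chi_1,\chi_2^2$.
\end{example}

\section{Hypersurfaces and toric varieties}\label{sec:classes}

Weak versality is understood for several classes of varieties, and
Theorem~\ref{thm:main} turns these results into statements about fixed points.
Recall that $X$ is \emph{$G$-unirational} if it receives a dominant
equivariant rational map from a representation. The following proposition and
Corollary~\ref{cor:dihedral} account for Table~\ref{tab:criteria}.

\begin{prop}
Let $X$ be a smooth projective $G$-variety of dimension $n>\rdim(G)$.
In each of the following cases, the stated condition is necessary and
sufficient for some model of $X$ to have a fixed point.
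\begin{enumerate}
\item $X=\bbP^n$: the action lifts to a representation of $G$.
\item $X$ is toric and $G$ preserves the open torus: the action lifts to the
universal torsor of $X$.
\item $X$ is an invariant quadric in $\bbP(V)$, where $V$ is a representation:
the action is stably linearizable.
\item $X$ is an invariant cubic in $\bbP(V)$: the variety $X$ is
$G$-unirational.
\end{enumerate}
\end{prop}

\begin{proof}
We must show that each condition is equivalent to weak versality. Each
implies $G$-unirationality; for (2), this is proved in \cite{KTtoric}.
Conversely, suppose $X$ is weakly versal. Then the obstructions to lifting in
(1) and (2) vanish, by Proposition~5.1 of \cite{KT}. In (3) and (4), every
twist of $X$ is a smooth hypersurface of dimension at least $2$ with a
rational point. It is rational if it is a quadric, and unirational if it is a
cubic \cite{Kol}. By Theorem~1.1 of \cite{DR}, the action is stably
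linearizable or $G$-unirational, respectively.
\end{proof}

\section{Generic polynomials}\label{sec:generic}

We return to an arbitrary field $k$ of characteristic zero. The group $G$ has
a generic polynomial over $k$ if and only if there is a $G$-variety with
rational quotient all of whose dense invariant open subsets are weakly versal
(Remark~2.8 of \cite{DR}). This is also equivalent to the retract rationality
of $V/G$, where $V$ is a faithful representation (Chapter~5 of \cite{JLY}).
We show that the condition on all open subsets can be replaced by the
existence of one fixed point.

\begin{thm}
A finite group $G$ has a generic polynomial over $k$ if and only if there is a
smooth projective $G$-variety $X$ with a fixed point such that $X/G$ is
rational over $k$.
\end{thm}

\begin{proof}
If $G$ has a generic polynomial, then there is a smooth projective weakly
versal $G$-variety with rational quotient. Multiplying it by a projective
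space with the trivial action, we may assume that its dimension exceeds
$\rdim(G)$. Now apply Theorem~\ref{thm:main}.

For the converse we use a theorem of Banecki \cite{Ban}: over an infinite
field, every rational point of a smooth retract rational variety has a
neighborhood which is a retract of an open subset of affine space.
Let $V_0\subset V$ be the locus where $G$ acts freely. The variety
$Y=(X\times V_0)/G$ is smooth. By Speiser's lemma it is birational to
$X/G\times\bbA^{\dim V}$, so it is rational. The fixed point defines a section
$\sigma$ of $Y\to V_0/G$. Let $U$ be a neighborhood, as in Banecki's theorem,
of a rational point on this section. The inclusion of the non-empty open set
$\sigma^{-1}(U)$ in $V_0/G$ factors through $U$, and hence through an open
subset of affine space. Thus $V/G$ is retract rational.
\end{proof}

\end{document}
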